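# A short proof of invariant distributional chaos under specification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foryś, Oprocha and Wilczyński proved that a nontrivial surjective system with the specification property and a fixed point has a dense, invariant, distributionally $\varepsilon$-scrambled Mycielski set, made up of the fixed point and transitive recurrent points. We prove the full statement by a short argument that uses only compactness and Baire's theorem. The same argument gives their theorem on extensions of sofic shifts, under weaker hypotheses.

## 1. Introduction

A *system* $(X,f)$ is a continuous self-map of a compact metric space $(X,d)$. A set $D$ is *invariant* if $f(D)\subset D$. A *Mycielski set* is a countable union of Cantor sets. We write $\omega(x)$ for the set of limit points of the sequence $(f^ix)$, and put
$$\mathrm{Tr}=\{x:\omega(x)=X\}.$$
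This is the set of points that are both transitive and recurrent.

The system has *specification* if for every $\delta>0$ there is an integer $N\ge1$ with the following property. Given $y_1,\dots,y_s\in X$ and integers $0=a_1\le b_1<\dots<a_s\le b_s$ with $a_{j+1}-b_j\ge N$, some $z\in X$ satisfies
$$d(f^iz,f^iy_j)\le\delta\qquad(a_j\le i\le b_j,\ 1\le j\le s).$$
No periodicity of $z$ is required.

Call $A\subset\{0,1,2,\dots\}$ *large* if $\limsup_{l}\#(A\cap[0,l))/l=1$. A pair $(u,v)$ is

- *close* if $\{i:d(f^iu,f^iv)<t\}$ is large for every $t>0$;
- *$\varepsilon$-apart* if $\{i:d(f^iu,f^iv)>\varepsilon\}$ is large.

A set is *distributionally $\varepsilon$-scrambled*, or here simply *$\varepsilon$-scrambled*, if every pair of distinct points in it is close and $\varepsilon$-apart. In the usual notation, such a pair has $\Phi^*_{uv}(t)=1$ for all $t>0$ and $\Phi_{uv}(\varepsilon)=0$. Conversely, $\Phi_{uv}(\varepsilon)=0$ implies that the pair is $\varepsilon/2$-apart.

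**Theorem A** ([FOW, Theorem 16]). *Let $(X,f)$ be a surjective system with specification, with $\#X>1$, and let $f(p)=p$. Then for some $\varepsilon>0$ there is a dense invariant $\varepsilon$-scrambled Mycielski set $D$ with $p\in D\subset \mathrm{Tr}\cup\{p\}$.*

**Theorem B.** *Let $(Y,g)$ and $p\in Y$ satisfy the hypotheses of Theorem A, and let $\pi:(X,f)\to(Y,g)$ be a factor map.*

1. *If $f^2=f$ on $\pi^{-1}(p)$, for instance if this fibre consists of fixed points, then $f$ has an invariant $\varepsilon$-scrambled Mycielski set for some $\varepsilon>0$.*
2. *If $\pi^{-1}(p)$ is finite, then $f$ has an $\varepsilon$-scrambled Cantor set for some $\varepsilon>0$.*

It is classical that every mixing sofic shift has specification ([W]; see also [KLO]). Theorem B therefore contains the second main result of [FOW], Theorem 17. There $Y$ is an infinite mixing sofic shift, and the fibre is a finite set of fixed points in (1) and a finite set of periodic points in (2). Our numbering for [FOW] follows the 2012 arXiv version.

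### Previous work

Oprocha and Štefánková [OS] obtained dense $\varepsilon$-scrambled Mycielski sets, without invariance, from a form of specification and a distal pair. Oprocha [O] asked about invariant sets. Doleželová [D] obtained them assuming also periodic points of infinitely many periods. Theorem A was proved independently in [FOW].

The proof in [FOW] begins with a separation lemma, established by two successive constructions. It then builds a residual relation in $X\times X$ and estimates the distribution functions of $(f^au,f^bv)$ case by case. Finally it applies Mycielski's theorem [M] and adjoins $p$.

Later work simplified the passage to a large invariant set. For Li–Yorke chaos, Foryś, Huang, Li and Oprocha [FHLO] used Mycielski's theorem to reduce the problem to finding one dense scrambled orbit. Li, Lü and Xiao [LLX] derived a general principle of this kind from the Kuratowski–Mycielski theorem on the hyperspace of compact sets. They applied it to invariant distributionally scrambled sets, including versions for tuples. Theirs is the most streamlined treatment I know.

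### What is new

Theorem A is not new. The contribution is its proof, together with the weaker hypotheses of Theorem B.

- **Separation takes one construction and no cases.** The main difficulty is that a single $\varepsilon$ must separate $x$ from $f^nx$ for every $n$. In [FOW, Lemma 13] an orbit alternates between two targets at times whose spacing grows with $n$, so the constant depends on $n$. A second construction, [FOW, Lemma 14], traces the resulting distal pair and treats small and large $n$ separately. We instead alternate between two targets on a periodic set of times whose gaps are bounded independently of $n$. The uniform constant then follows from one inequality (Lemma 1).
- **No Mycielski or Kuratowski–Mycielski theorem is invoked.** We need no hyperspace and no density argument in $X\times X$. One Cantor set suffices, and it is built from balls centred on a single orbit and on $p$ (Lemma 3). The fixed point belongs to it from the start.
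- **Lifting is done for one orbit.** This replaces the tracking of individual points of the fibre in [FOW] by one open neighbourhood of the whole fibre. It also removes the finiteness assumption in Theorem B(1).

Several ideas are borrowed. The reduction to one orbit, and the pulling back of a relation by all iterates, come from [FHLO, LLX]. Nested balls are the classical way to build perfect sets for $G_\delta$ relations; compare [M, K]. Lemma 2 is a standard genericity argument in the manner of Sigmund [S]. Telescoping, as in Lemma 1, and the minimal subsystem in Lemma 4 are already used in [FOW]. Each of these steps is proved below.

## 2. Proof of Theorem A

We start with two remarks on the definitions.

First, the conditions on $z$ in the specification property are closed. By compactness we may therefore use infinitely many intervals, or take $b_s=\infty$. If $f$ is surjective, the target $f^{a_j}y_j$ for a one-point interval can be any point of $X$.

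Second, for an open set $U$ in any system, let $L(U)$ be the set of $x$ for which $\{i:f^ix\in U\}$ is large. Then
$$L(U)=\bigcap_{k\ge1}\ \bigcup_{l\ge k}\ \bigl\{x:\#\{0\le i<l:f^ix\in U\}>(1-1/k)\,l\bigr\}$$
is a $G_\delta$ set. Applied to $f\times f$, this shows that "close" and "$\varepsilon$-apart" are $G_\delta$ relations. Both are symmetric, and each holds for $(u,v)$ if and only if it holds for $(fu,fv)$.

In Lemmas 1 and 2, the system is as in Theorem A.

**Lemma 1.** *There is $\eta>0$ such that, for every $n\ge1$, the closed invariant set*
$$K_n=\{z: d(f^iz,f^{i+n}z)\ge\eta\ \text{ for all } i\ge0\}$$
*is nonempty.*

*Proof.* Take distinct points $q_0,q_1$, put $\delta=d(q_0,q_1)/3$, and let $N$ be given by specification. Choose $\eta>0$ so that
$$d(u,v)<\eta\ \Longrightarrow\ d(f^ju,f^jv)<\delta/N\qquad(0\le j<3N).\tag{1}$$

Given $n$, let $m$ be the least multiple of $n$ with $m\ge N$, and put
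$$T=\{km+jN:\ k\ge0,\ 0\le j<\lfloor m/N\rfloor\}.$$
Consecutive elements of $T$ differ by at least $N$ and by less than $2N$. So some $z$ has an orbit that, at each time $km+jN\in T$, is within $\delta$ of $q_0$ if $k$ is even and of $q_1$ if $k$ is odd. In particular, $d(f^tz,f^{t+m}z)\ge\delta$ for all $t\in T$.

Suppose that $d(f^iz,f^{i+n}z)<\eta$ for some $i$. Pick $t\in T\cap[i,i+2N)$. Then
$$\delta\le d(f^tz,f^{t+m}z)\le\sum_{0\le h<m/n}d(f^{t+hn}z,\,f^{t+hn+n}z).$$
Every index satisfies $hn\le m-n<N$. Hence there are at most $N$ terms, and each is less than $\delta/N$ by (1), since $0\le t+hn-i<3N$. This is a contradiction, so $z\in K_n$. ∎

**Lemma 2.** *The set $\mathrm{Tr}$ is a dense $G_\delta$. So is $L(U)$, whenever the open set $U$ contains a nonempty closed invariant set $K$.*

*Proof.* We have $\mathrm{Tr}=\bigcap_{V,k}\bigcup_{i\ge k}f^{-i}V$, where $V$ runs over a countable base of nonempty open sets. Each union is dense, by specification at the two times $0$ and $N+k$. Baire's theorem gives the first claim.

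For the second, take $w\in X$, $z\in K$, and any $\delta>0$ so small that the closed $\delta$-neighbourhood of $K$ lies in $U$. Specification gives $x$ with $d(x,w)\le\delta$ and $d(f^ix,f^iz)\le\delta$ for all $i\ge N$. Then $x\in L(U)$. ∎

The next lemma holds in every system.

**Lemma 3.** *Let $O$ be an invariant $\varepsilon$-scrambled set without isolated points. Let $c\in O$, and let $G\supset O$ be a $G_\delta$ set. Then there is an invariant $\varepsilon$-scrambled Mycielski set $D$ with $c\in D\subset G$.*

*Proof.* Let $S$ be the set of $(u,v)\in G\times G$ such that either $u=v$, or $(u,v)$ is close and $\varepsilon$-apart. It is a union of two $G_\delta$ sets, hence a $G_\delta$. So we can write
$$R:=\bigcap_{a,b\ge0}(f^a\times f^b)^{-1}S=\bigcap_{k\ge1}R_k$$
with each $R_k$ open. By hypothesis, $O\times O\subset R$.

Start with $F_0=\{c\}$ and $B_0=X$. Suppose we have a finite set $F_{k-1}\subset O\cap\operatorname{int}B_{k-1}$. Surround its points by disjoint closed balls of radius less than $1/k$, so small that their union $B_k$ satisfies
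$$B_k\subset B_{k-1},\qquad B_k\times B_k\subset R_k.$$
This is possible because $F_{k-1}\times F_{k-1}$ is a finite subset of the open set $R_k$. Form $F_k$ by adding to $F_{k-1}$ one new point of $O$ from the interior of each ball.

The compact set $C=\bigcap_kB_k$ contains every $F_k$. It is totally disconnected, because the balls at each stage are disjoint and their radii tend to $0$. It has no isolated points, because each ball contains two points of $C$. Thus $C$ is a Cantor set with $c\in C$ and $C\times C\subset R$.

Put $D=\bigcup_{a\ge0}f^aC$. Then $D$ is invariant and $D\times D\subset S$, so $D$ is an $\varepsilon$-scrambled subset of $G$. Each $f^a$ is injective on $C$, since orbits that merge are not $\varepsilon$-apart. Hence each $f^aC$ is a Cantor set. ∎

**Proof of Theorem A.** The fixed point $p$ is not in $K_1$, so we may choose $0<\varepsilon<\min\{\eta,d(p,K_1)\}$. For $n\ge1$, the open sets
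$$\{u:d(u,p)<1/n\},\qquad\{u:d(u,p)>\varepsilon\},\qquad\{u:d(u,f^nu)>\varepsilon\}$$
contain $\{p\}$, $K_1$ and $K_n$ respectively. By Lemmas 1 and 2 and Baire's theorem, some $x\in\mathrm{Tr}$ lies in $L(U)$ for all of these sets $U$.

This says that $(x,p)$ is close and $\varepsilon$-apart, and that every $(x,f^nx)$ with $n\ge1$ is $\varepsilon$-apart. The pair $(x,f^nx)$ is also close, because $\{u:d(u,f^nu)<t\}$ is a neighbourhood of $p$ for every $t>0$. Applying iterates of $f\times f$, we see that the invariant set
$$O=\{p,x,fx,f^2x,\dots\}$$
is $\varepsilon$-scrambled and that the points $f^ix$ are distinct. Since $\omega(x)=X$, every nonempty open set contains infinitely many of them. So $O$ has no isolated points.

Apply Lemma 3 with $c=p$ and $G=\mathrm{Tr}\cup\{p\}$. The resulting set $D$ is invariant and contains a point of $\mathrm{Tr}$, so it is dense. ∎

## 3. Extensions

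We write $d$ for the metrics of both $X$ and $Y$.

**Lemma 4.** *Let $\pi:(X,f)\to(Y,g)$ be a factor map with $Y$ infinite. Suppose that $\omega(y)=Y$ and $g(p)=p$. Then there is $x\in\pi^{-1}(y)$ such that $Z=\omega(x)$ contains $x$, has no isolated points, and satisfies $\pi Z=Y$. Moreover:*

*(a) If $(y,p)$ is close and $f^2=f$ on $\pi^{-1}(p)$, then all pairs $(f^ix,f^jx)$ are close.*

*(b) If for some $\beta>0$ all pairs $(y,g^ny)$, $n\ge1$, are $\beta$-apart, then for some $\varepsilon>0$ all pairs $(f^ix,f^jx)$, $i\ne j$, are $\varepsilon$-apart.*

*Proof.* Consider the closed invariant subsets of $X$ that project onto $Y$. By compactness of the fibres, the intersection of a chain of such sets is again such a set. Zorn's lemma gives a minimal one, $Z$.

Take $x\in Z$ with $\pi x=y$. The closed invariant set $\omega(x)\subset Z$ projects onto $\omega(y)=Y$, so it equals $Z$. As $Z$ is infinite, the points $f^ix$ are distinct. They lie in $Z$ and accumulate at every point of $Z$, so $Z$ has no isolated points.

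In (a) and (b) it suffices to consider the pairs $(x,f^nx)$ with $n\ge1$.

(a) For $t>0$, the open set $W=\{u:d(fu,f^{n+1}u)<t\}$ contains $\pi^{-1}(p)$. Hence $V=Y\setminus\pi(X\setminus W)$ is an open neighbourhood of $p$ with $\pi^{-1}V\subset W$. Since $y\in L(V)$, we get $x\in L(W)$. Thus $(fx,f^{n+1}x)$ is close, and so is $(x,f^nx)$.

(b) Choose $\varepsilon>0$ so that $d(u,v)\le\varepsilon$ implies $d(\pi u,\pi v)\le\beta$. Then $d(f^ix,f^{i+n}x)>\varepsilon$ whenever $d(g^iy,g^{i+n}y)>\beta$. ∎

**Proof of Theorem B.** (1) Let $y\in Y$ be the point chosen by Baire's theorem in the proof of Theorem A, applied to $(Y,g)$. It satisfies the hypotheses of both parts of Lemma 4. The orbit $O$ of the resulting lift $x$ is therefore $\varepsilon$-scrambled for some $\varepsilon>0$. It has no isolated points, being dense in $Z$. Apply Lemma 3 with $c=x$ and $G=X$.

(2) The map $f$ sends the finite set $\pi^{-1}(p)$ into itself. A self-map of a finite set has an idempotent power, so $f^{2m}=f^m$ on this fibre for some $m\ge1$. The map $g^m$ is surjective and fixes $p$. It also has specification, as one sees by multiplying all times in the definition by $m$. By (1), there is a Cantor set $C$ that is $\varepsilon$-scrambled for $f^m$.

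Choose $\varepsilon'>0$ so that $d(u,v)\le\varepsilon'$ implies $d(f^ju,f^jv)\le\varepsilon$ for $0\le j<m$. If two $f$-orbits are at distance greater than $\varepsilon$ at time $mi$, where $i\ge1$, then they are at distance greater than $\varepsilon'$ at the times $mi-j$, $0\le j<m$. Similarly, given $t>0$, a sufficiently small distance at time $mi$ forces distance less than $t$ at the times $mi+j$, $0\le j<m$.

If $A$ is large, then so are $mA+\{0,\dots,m-1\}$ and its translates, with negative numbers discarded. Hence $C$ is $\varepsilon'$-scrambled for $f$. ∎

**Remark.** Lemma 4 also gives the residual relations of the transfer theorem [FOW, Theorem 11]. For fixed $a,b\ge0$, the pairs $(f^ix,f^jx)$ with $i+a\ne j+b$ are dense in $Z\times Z$, and all the relations involved are $G_\delta$. By Baire's theorem, the following hold for a residual set of $(u,v)\in Z\times Z$.

- Under (a), the pairs $(f^au,f^bv)$ and $(f^au,f^bu)$ are close for all $a,b$.
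- Under (b), the pairs $(f^au,f^bv)$ for all $a,b$, and the pairs $(f^au,f^bu)$ for $a\ne b$, are $\varepsilon$-apart.

The arXiv statement of that theorem also asks the first residual set to contain the whole diagonal. This clause has to be omitted: for the identity factor map of the full shift, it fails at a point of least period two.
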